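# Feller's test for branching processes with competition in a Lévy environment

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the boundary at infinity of continuous-state branching processes with convex competition, arbitrary branching mechanism and arbitrary Lévy environment. The criteria are necessary and sufficient and need no moment assumption. They take the form of Feller's test for diffusions, with a scale function and a speed measure built only from the competition and the large branching jumps. In particular, the environment never affects explosion or coming down from infinity. We deduce sharp extinction criteria, which settle a conjecture of Leman and Pardo. For regular tails we obtain closed-form integral tests that decide the critical cases.

## 1. Introduction and results

### 1.1 The model

Let
$$\psi(\lambda)=-\beta\lambda+\gamma^2\lambda^2+\int_{(0,\infty)}\big(e^{-\lambda z}-1+\lambda z1_{z<1}\big)\mu(dz),\qquad \int(1\wedge z^2)\,\mu(dz)<\infty .$$
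Let $g$ be locally Lipschitz on $[0,\infty)$ with $g(0)=0$. The environment is any Lévy process $K$ with jumps in $(-1,\infty)$. Its Gaussian coefficient is $\sigma$ and its Lévy measure is $\nu$. We study
$$\begin{aligned}Z_t=x&+\int_0^t(\beta Z_s-g(Z_s))\,ds+\int_0^t\sqrt{2\gamma^2Z_s}\,dB_s+\int_0^tZ_{s-}\,dK_s\\&+\int_0^t\!\int_{(0,1)}\!\int_0^{Z_{s-}}z\,\widetilde{\mathcal M}(ds,dz,du)+\int_0^t\!\int_{[1,\infty)}\!\int_0^{Z_{s-}}z\,\mathcal M(ds,dz,du).\end{aligned}$$
Here $B$ is a Brownian motion, $\mathcal M$ is a Poisson measure with intensity $ds\,\mu(dz)\,du$, and $B,\mathcal M,K$ are independent. Put
$$T_a=\inf\{t:Z_t\le a\},\qquad T_b^+=\inf\{t:Z_t\ge b\},\qquad \zeta=\lim_{b\to\infty}T_b^+ .$$

We use the following standard facts ([12, Proposition 1] and [5, Theorem 2.2], with localisation and interlacing of large jumps). There is a unique non-negative strong solution up to $\zeta$. It is strong Markov, quasi-left-continuous, absorbed at $0$, and pathwise non-decreasing in $x$. We set $Z_t=\infty$ for $t\ge\zeta$.

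Our standing assumption is the following.

**(H)** There is a convex function $g_0$, with $g_0(0)=0$ and $g_0>0$ on $(0,\infty)$, such that $g(x)-g_0(x)=O(x)$ as $x\to\infty$.

This holds whenever $g$ is convex for large $x$: take $g_0(x)=x+\int_{x_0}^{x\vee x_0}(g'_+(y)-g'_+(x_0))\,dy$ with $x_0$ large. Cooperation at low densities is allowed.

To define what happens after explosion we follow [6, 7]. For $n\ge1$, let $Z^{(n)}$ be the solution in which each branching jump $z$ is replaced by $z\wedge n$, and let $Z^{(\infty)}=Z$. Since $g\ge -Cx$, the process $Z^{(n)}$ does not explode when $n<\infty$. For $x\in[0,\infty]$, the processes $Z^{(n)}$ started from $x\wedge n$ increase to a limit $\bar Z$, which equals $Z$ before $\zeta$. We put $\zeta=0$ if $x=\infty$.

### 1.2 Previous results

- **Logistic competition, no environment.** For $g(x)=cx^2$, Lambert [9] studied extinction under a logarithmic moment condition. Foucart [6] removed that condition and proved that $Z$ does not explode if and only if
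$$\mathcal E:=\int_0^1\frac{d\lambda}{\lambda}\exp\Big(\frac1c\int_\lambda^1\frac{\psi(u)}u\,du\Big)=\infty .$$
- **Logistic competition, Brownian environment.** Leman and Pardo [11] found an explosion test when $-\psi$ is the exponent of a subordinator. For general $\psi$, their results on almost sure extinction and on the Feller extension to $[0,\infty]$ require a finite mean. They conjectured that much weaker conditions suffice.
- **General competition.** Sufficient conditions for coming down from infinity are due to Leman and Pardo [10] (finite mean, Lévy environment) and Rebotier [13] (infinite mean allowed, no environment).
- **Explosion in a Lévy environment.** Ma and Zhou [14] gave sufficient conditions, which are sharp for stable $\mu$ and power $g$. They remarked that their results suggest the environment can neither cause nor prevent explosion.
- **Lévy–Khintchine competition.** Foucart and Rebotier [7] treat $g$ of Lévy–Khintchine form, hence convex, without environment. They classify $\infty$ when certain upper and lower limits lie strictly on one side of $1$. These criteria leave out critical and oscillating cases. The authors note that no general explicit theory provides the classification. They also allow jumps to $\infty$ and drifts that are not Lipschitz at $0$, which we exclude.

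For branching of infinite mean, I know of no earlier necessary and sufficient condition outside the linear, logistic and power-law cases.

### 1.3 The test

Fix $g_0$ as in (H). Fix also a non-zero finite measure $\mu_0$ on $(0,\infty)$ that equals $\mu$ outside a bounded set. Put
$$r(x)=g_0(x)/x,\qquad \bar\mu(z)=\mu_0((z,\infty)).$$
The function $r$ is positive and non-decreasing. Define $W$ and $p$ on $[1,\infty)$ by
$$\begin{aligned}r(x)W(x)&=1+\int_1^x\bar\mu(x-y)W(y)\,dy,\\ r(x)p(x)&=\bar\mu(x-1)+\int_1^x\bar\mu(x-y)p(y)\,dy.\end{aligned}\tag{1}$$
These Volterra equations have bounded kernels. Each has a unique locally bounded solution, which is positive and is given by its Neumann series.

Let $\Pi(dx)=\delta_1(dx)+p(x)\,dx$. The *scale function* and *speed measure* are
$$S(1)=0,\qquad S(x)=\frac{W(x)}{p(x)}\quad(x>1),\qquad m(dx)=\frac{\Pi(dx)}x .$$
We will see that $S$ is non-decreasing. Feller's two integrals are
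$$\Sigma=\int_{[1,\infty)}\big(S(\infty)-S(x)\big)\,m(dx),\qquad N=\int_{[1,\infty)}S(x)\,m(dx)=\int_1^\infty\frac{W(x)}x\,dx .$$

**Theorem 1.** *Assume (H).*

*(a) If $\Sigma=\infty$, then $P_x(\zeta=\infty)=1$ for all finite $x$. If $\Sigma<\infty$, then $P_x(\zeta<\infty)>0$ for all $x>0$, and $\lim_{x\to\infty}P_x(\zeta\le t)=1$ for all $t>0$.*

*(b) If $N<\infty$, then*
$$\lim_{a\to\infty}\ \sup_{x,n<\infty}E_x\big[T_a^{(n)}\big]=0,$$
*and from every $x\in[0,\infty]$ the process $\bar Z$ spends zero time at $\infty$ a.s. If $N=\infty$, then for all $a$ and $t$,*
$$\lim_{b\to\infty}\ \sup_{x\ge b,\ b\le n\le\infty}P_x\big(T_a^{(n)}\le t\big)=0,$$
*and a.s. $\bar Z_t=\infty$ for all $t\ge\zeta$.*

The boundary $\infty$ is therefore classified as follows.

| | $N<\infty$ | $N=\infty$ |
|---|---|---|
| $\Sigma=\infty$ | entrance | natural |
| $\Sigma<\infty$ | regular | exit |

The type does not depend on the environment, on $\beta$ or $\gamma$, on the restriction of $\mu$ to a bounded set, or on $O(x)$ changes of $g$. Under (H), this proves what Ma and Zhou suggested, including in all critical cases. The theorem also shows that the finiteness of $\Sigma$ and $N$ does not depend on the choice of $(g_0,\mu_0)$.

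*Grey's condition* is that $\psi>0$ near infinity and $\int^\infty d\lambda/\psi(\lambda)<\infty$.

**Theorem 2.** *Assume (H) and let $x>0$.*

*(a) $P_x(T_0<\infty)>0$ if and only if Grey's condition holds.*

*(b) $\sup_yE_y[T_0]<\infty$ if and only if Grey's condition holds, $\Sigma=\infty$ and $N<\infty$. In that case $\sup_yE_y[e^{\delta T_0}]<\infty$ for some $\delta>0$.*

*(c) If $\infty$ is not natural, then $P_x(T_0<\infty)=1$ if and only if Grey's condition holds and $\Sigma=\infty$.*

*(d) If $\Sigma=\infty$, then $Z$ extends to a Feller process on $[0,\infty]$.*

In the natural case there can be no environment-free version of (c). Already for Feller's diffusion with $g=0$, the answer depends on the drift of $K$.

**Corollary 3.** *In every Lévy environment the following hold.*

*(i) Let $g(x)=cx^2$ with $c>0$. Then $\infty$ is an entrance boundary if $\mathcal E=\infty$, and is regular otherwise. Extinction in finite time is almost sure if and only if $\mathcal E=\infty$ and Grey's condition holds.*

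*(ii) Assume (H) and $\int^\infty z\,\mu(dz)<\infty$. Then $\infty$ is an entrance boundary if $\int^\infty dx/g_0(x)<\infty$, and is natural otherwise.*

Part (i) and Theorem 2(d) prove the conjecture of [11] with the optimal condition.

### 1.4 Closed-form tests

For regular tails, one need not solve (1). Consider the scalar equation
$$\int_0^1\bar\mu(x(1-v))\,v^{\theta-1}\,dv=\frac{g_0(x)}{x^2}.\tag{2}$$
If $\bar\mu>0$, it has a unique root $\theta>0$ for each $x$. An approximate root is enough for our purpose.

**Theorem 4.** *Assume the following.*

- *(R1) For large $x$, $\bar\mu(x)>0$ and $\mu(dx)=\alpha(x)\bar\mu(x)\,dx/x$, with $\alpha^*:=\limsup_{x\to\infty}\alpha(x)<2$.*
- *(R2) There is a continuous function $\theta:[1,\infty)\to(0,\infty)$ of finite total variation such that, for large $x$, the two sides of (2) at $\theta(x)$ differ by at most $\varepsilon(x)\bar\mu(x)/\theta(x)$. Here $\varepsilon$ is non-increasing and $\int_1^\infty\varepsilon(x)\,dx/x<\infty$.*
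- *(R3) Either $\theta(\infty)>0$ or $\alpha^*<1$.*

*Let $Q(x)=\exp\int_1^x\theta(y)\,dy/y$. Then*
$$\Sigma<\infty\iff\int^\infty\Big(1+\int_1^x\frac{dQ(y)}y\Big)\frac{\mu(dx)}{\bar\mu(x)^2Q(x)}<\infty,$$
$$N<\infty\iff\int^\infty\Big(\int_x^\infty\frac{dQ(y)}y\Big)\frac{\mu(dx)}{\bar\mu(x)^2Q(x)}<\infty .$$

In the examples below, formulas hold for large arguments and the environment is arbitrary.

**Example A (stable tails).** Let $\bar\mu(z)=z^{-\alpha}$ with $0<\alpha<1$, and let $g(x)=c(1+\kappa/\log x)x^{2-\alpha}$. Define $\theta$ through the Beta function by
$$\mathrm B(\theta(x),1-\alpha)=c(1+\kappa/\log x).$$
Then (R2) holds with $\varepsilon=O(x^{\alpha-1})$. Writing $\chi(s)=\frac{\Gamma'}{\Gamma}(s+1-\alpha)-\frac{\Gamma'}{\Gamma}(s)$, we get
$$Q(x)\asymp x^{\theta(\infty)}(\log x)^{-\kappa/\chi(\theta(\infty))}.$$
Put $c_1=\pi/\sin(\pi\alpha)$ and $c_2=1/(1-\alpha)$. The boundary is entrance for $c>c_1$, regular for $c_2<c<c_1$, and exit for $0<c<c_2$. This agrees with [7, 14]. At the two thresholds:

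- if $c=c_1$, it is regular when $\kappa<-\chi(\alpha)$ and entrance otherwise;
- if $c=c_2$, it is regular when $\kappa>\chi(1)$ and exit otherwise.

**Example B (competition cancelling the truncated mean).** Let $\bar\mu(z)=(\log z)^k/z$ with $k>0$, and let $g(x)=x\int_0^x\bar\mu(z)\,dz$. Then $\theta\equiv1$ solves (2). The boundary is natural for $k\le2$ and exit for $k>2$.

**Example C (slowly varying tails).** Let $g(x)=x^2(\log x)^k$ and $\bar\mu(z)=\kappa(\log z)^{k-1}$, with $k<1$. Take $\theta=\kappa/\log x$ and $\varepsilon=O(\log^{-2}x)$. The boundary is entrance for $\kappa\le1-k$ and regular otherwise.

### 1.5 Method

We compare $Z$ with the piecewise deterministic process $Y$ whose generator is
$$L_0f(x)=x\int\Delta_zf(x)\,\mu_0(dz)-g_0(x)f'(x),\qquad \Delta_zf(x)=f(x+z)-f(x).$$
This is a time-changed storage process. The kernel in (1) goes back to Harrison and Resnick [8]; see also [3].

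The main difficulty is to pass from $Y$ to $Z$ at criticality, where there is no room in the drift. We show that $Y$ has *concave* Lyapunov functions. Concave supersolutions transfer directly. For subsolutions we use a sup-convolution, a device from the theory of viscosity solutions [4]. With a scale-invariant penalty, followed by squaring, it controls the second derivative and preserves the subsolution inequality (Lemma 7).

## 2. Test functions

Let $L$ be the generator of $Z$. Let $\mathcal D$ be the class of bounded continuous functions on $[0,\infty)$ that have a locally Lipschitz derivative on $(0,\infty)$. For $f\in\mathcal D$, the function $Lf$ is defined almost everywhere, and inequalities involving $f''$ are meant in that sense.

We have $L=L_0+R$, where
$$\begin{aligned}Rf(x)={}&c(x)\,xf'(x)+\big(\gamma^2x+\tfrac12\sigma^2x^2\big)f''(x)+x\int_{(0,1)}\big(\Delta_zf(x)-zf'(x)\big)\mu(dz)\\&+x\int\Delta_zf(x)\,\rho(dz)+\int\big(\Delta_{xv}f(x)-xvf'(x)1_{|v|\le1/2}\big)\nu(dv).\end{aligned}$$
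Here $c(\cdot)$ is bounded, by (H), and $\rho=\mu|_{[1,\infty)}-\mu_0$ is a finite signed measure with bounded support.

**Lemma 5.** *Let $f\in\mathcal D$, $0\le a<x<b<\infty$ and $T=T_a\wedge T_b^+$. Suppose $Lf\ge\varphi$ on $(a,b)$, where $\varphi$ is continuous on $[a,b]$. Then $f(Z_{t\wedge T})-\int_0^{t\wedge T}\varphi(Z_s)\,ds$ is a $P_x$-submartingale. The same holds for $Z^{(n)}$ and its generator $L^{(n)}$.*

*Proof.* Write $Lf=Af''+Jf$, with $A(x)=\gamma^2x+\sigma^2x^2/2$. Let a subscript $\delta$ denote mollification. The function $Jf$ is continuous on $(0,\infty)$, and $Jf_\delta\to Jf$ locally uniformly, by dominated convergence. Since $f''$ is locally bounded, $Af_\delta''-(Af'')_\delta\to0$ locally uniformly.

Hence $Lf_\delta\ge\varphi-o(1)$ on each $[a',b']\subset(a,b)$. Apply Itô's formula up to the exit time of $(a',b')$ and let $\delta\to0$. Then let $a'\downarrow a$ and $b'\uparrow b$, using quasi-left-continuity and bounded convergence. ∎

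**Lemma 6.** *There is a constant $C_0$, depending only on the model and on $(g_0,\mu_0)$, with the following properties.*

*(i) If $f\in\mathcal D$ is non-negative and concave, then*
$$Rf(x)\le C_0f(x)+\int_{v>1/2}f(x+xv)\,\nu(dv).$$

*(ii) We have $RG\ge-C_0$ for every $G\in\mathcal D$ satisfying*
$$0\le G\le1,\qquad G=0\text{ on }[0,1],\qquad 0\le xG'(x)\le16,\qquad x^2G''(x)\ge-96.\tag{3}$$

*Proof.* (i) We have $0\le xf'\le f$ and $0\le x\Delta_zf\le zf$ for $z>0$. The second-order term, the compensated jump terms and the jumps with $v<-1/2$ all contribute non-positively.

(ii) We have $0\le x\Delta_zG\le16z$ for $z>0$, and $G''(y)\ge-96/(y\vee1)^2$. By Taylor's formula,
$$x(\Delta_zG-zG')\ge-48z^2,\qquad \Delta_{xv}G-xvG'\ge-192v^2\quad(|v|\le\tfrac12).$$
The drift and diffusion terms are bounded below. The remaining jumps contribute at least $-\nu(|v|>1/2)$. ∎

## 3. Regularising a concave subsolution

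**Lemma 7.** *Let $a\ge2$ and $\lambda\in\mathbb R$. Let $F:[a,\infty)\to[0,1]$ be concave, non-decreasing and $C^1$, with $F(a)=0$ and $L_0F\ge\lambda$ on $(a,\infty)$. Then there is $G\in\mathcal D$ satisfying (3), with $G=0$ on $[0,a/2]$ and $G\ge F^2$ on $[a,\infty)$, such that*
$$LG\ge2\lambda\sqrt G-C_0\quad\text{on }(0,\infty).$$

*Proof.* Extend $F$ to the left of $a$ by its tangent line. For $x>0$ put
$$H(x)=\max_{y\in\mathbb R}\Big\{F(y)-2\Big(\frac yx-1\Big)^2\Big\},\qquad G=(H_+)^2 .$$
Then $F\le H\le1$.

*Regularity.* The maximiser $y=y(x)\ge x$ is the unique solution of
$$F'(y)=4(y-x)/x^2 .\tag{4}$$
Since $F'$ is non-increasing, (4) shows that $y(x)$ is non-decreasing and that $(y(x)-x)/x^2$ is non-increasing. So $y$ is locally Lipschitz, and
$$H'(x)=\frac{4y(y-x)}{x^3}=\frac yxF'(y).$$

Where $H(x)>0$, we have $F(y)>0$ and $2(y/x-1)^2<1$, so $a<y<2x$. In particular $x>a/2$. At such points $0\le xH'\le8$. Since $y'\ge0$, also $H''\ge-12y^2/x^4\ge-48/x^2$. Thus $G\in\mathcal D$ and (3) holds.

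*The inequality.* Fix $x$ with $H(x)>0$, and fix $z>0$. Write
$$d=y-x,\qquad \Delta=F(y+z)-F(y),\qquad D=H(x+z)-H(x).$$
Using $y+z$ as a competitor in the definition of $H(x+z)$ gives
$$D\ge\Delta+\frac{2d^2}{x^2}\Big(1-\Big(1+\frac zx\Big)^{-2}\Big)\ge\Delta\ge0 .$$

Suppose $d>0$. By concavity and (4), $z/x\ge s:=x\Delta/(4d)$. Since $1-(1+s)^{-2}\ge2s-3s^2$, we obtain
$$D\ge\frac yx\Delta-\frac38\Delta^2 .$$
This also holds when $d=0$, because then $F'(y)=0$ and $\Delta=0$. As $H\le1$ and $D\ge\Delta$,
$$\Delta_zG(x)=2H(x)D+D^2\ge2H(x)\frac yx\Delta .$$

We also have $G'(x)=2H(x)\frac yxF'(y)$ and $r(x)\le r(y)$. Therefore
$$L_0G(x)\ge2H(x)\,y\Big(\int\Delta_zF(y)\,\mu_0(dz)-r(x)F'(y)\Big)\ge2H(x)\,L_0F(y)\ge2\lambda\sqrt{G(x)} .$$
If $H(x)\le0$, then $G(x)=G'(x)=0$, so $L_0G(x)\ge0=2\lambda\sqrt{G(x)}$. Lemma 6(ii) finishes the proof. ∎

## 4. The reduced process

The process $Y$ follows $\dot y=-g_0(y)$ and jumps by $z$ at rate $Y\mu_0(dz)$. Let $\zeta_Y$ be its explosion time.

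**Lemma 8.** *The function $S$ is non-decreasing. Moreover, $\Sigma<\infty$ if and only if $P_x(\zeta_Y<\infty)>0$ for some $x$.*

*Proof.* Let $\hat Y$ be the process on $[1,\infty)$ with the same dynamics, except that at $1$ it waits for its next jump. Fix $b>1$ and let $\tau_b=\inf\{t:\hat Y_t>b\}$. This time has finite mean, because a bounded number of rapid jumps carries $\hat Y$ above $b$. Define
$$O(dy)=E_1\int_0^{\tau_b}\hat Y_t\,1\{\hat Y_t\in dy\}\,dt,\qquad U(y)=\int_{[1,y]}\bar\mu(y-v)\,O(dv).$$

By the compensation formula, $U(y)$ is the expected number of jumps from $[1,y]$ to $(y,\infty)$ during $[0,\tau_b]$. In particular $U(b)=1$. For $1<y\le b$, the number of downcrossings of $y$ is one less than the number of these jumps. Each downcrossing contributes $y\,dy/g_0(y)$ to $O$. Hence
$$O=k\delta_1+o(y)\,dy,\qquad o=(U-1)/r,$$
where $k$ is the expected time spent at $1$ before $\tau_b$. Explicitly,
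$$r(y)o(y)=k\bar\mu(y-1)-1+\int_1^y\bar\mu(y-v)o(v)\,dv,\qquad 1<y\le b .$$

By uniqueness, $o=kp-W$. Since $o(b)=0$, we get $k=S(b)$, so $S$ is non-decreasing. Moreover,
$$E_1[\tau_b]=\int\frac{O(dy)}y=\int_{[1,b]}\big(S(b)-S(y)\big)\,m(dy).$$
Letting $b\to\infty$ gives $\Sigma=E_1[\hat\zeta]$, where $\hat\zeta$ is the explosion time of $\hat Y$.

Suppose $\Sigma<\infty$. The holding times at $1$ are i.i.d. exponential, so some excursion from $1$ explodes without returning. Hence $Y$ can explode.

Conversely, suppose $Y$ can explode. We can couple so that $\hat Y\ge Y$, and $\hat Y$ exceeds every level. So $\eta:=P_1(\hat\zeta\le t)>0$ for some $t$. By monotonicity, $P_y(\hat\zeta\le t)\ge\eta$ for all $y\ge1$. The Markov property then gives $\Sigma\le t/\eta$. ∎

Let $\mathbf e$ be an independent exponential time of mean one. For $q\ge0$ put
$$u_q(x)=1-E_x\Big[\exp\Big(-q\int_0^{\mathbf e}Y_s\,ds\Big);\ \mathbf e<\zeta_Y\Big].$$
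As $q\downarrow0$, $u_q(x)$ decreases to $u_0(x)=P_x(\zeta_Y\le\mathbf e)$.

**Lemma 9.** *The function $u_q$ is concave, belongs to $\mathcal D$, and satisfies*
$$L_0u_q=u_q-qx(1-u_q).$$

*Proof.* We use the splitting of a population that underlies the flows in [1, 2]. Drive all the processes $Y^x$ by one Poisson measure, so that they are ordered in $x$.

Fix $\delta>0$. Let $D^x$ start from $\delta$, have drift $-(g_0(Y^x+D^x)-g_0(Y^x))$, and jump at rate $D^x\mu_0(dz)$. Drive all the $D^x$ by a second, independent Poisson measure. Then $Y^x+D^x$ has the law of $Y^{x+\delta}$. If $x\le x'$, convexity of $g_0$ gives $D^{x'}\le D^x$ for as long as $Y^{x'}$ is finite.

For a non-negative path $\omega$, set
$$\Phi(\omega)=e^{-q\int_0^{\mathbf e}\omega_s\,ds}\,1\{\omega\text{ is bounded on }[0,\mathbf e]\}.$$
This functional is non-increasing and turns sums into products. Therefore
$$u_q(x+\delta)-u_q(x)=E\big[\Phi(Y^x)(1-\Phi(D^x))\big]$$
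is non-negative and non-increasing in $x$. So $u_q$ is monotone and midpoint concave, hence concave. Considering the first jump gives $u_q(x)\le(q+\bar\mu(0))x$. Thus $u_q$ is Lipschitz.

Now apply the Markov property at the minimum of $t$ and the first jump time, and let $t\downarrow0$. For $x>0$ this gives
$$x\int\Delta_zu_q(x)\,\mu_0(dz)-g_0(x)\,u_q'(x-)=u_q(x)-qx(1-u_q(x)).$$
It follows that the left derivative is locally Lipschitz on $(0,\infty)$, so $u_q\in\mathcal D$. ∎

We also need test functions for $N$. On $[1,\infty)$ define, for $f\ge0$,
$$\mathcal Kh(x)=\frac1{r(x)}\int_0^\infty\bar\mu(z)h(x+z)\,dz,\qquad h_f=\sum_{k\ge0}\mathcal K^k(f/g_0).$$
Tonelli's theorem and the Neumann series of $W$ give
$$\int_1^\infty h_f(x)\,dx=\int_1^\infty f(y)\frac{W(y)}y\,dy.\tag{5}$$

Suppose that $f$ is locally Lipschitz, that $f(x)/x$ is non-increasing, and that (5) is finite. The operator $\mathcal K$ preserves non-negative non-increasing functions. So $V_f(x)=\int_1^xh_f$ is bounded and concave. The identity $h_f=f/g_0+\mathcal Kh_f$ reads
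$$g_0(x)h_f(x)=f(x)+x\int\Delta_zV_f(x)\,\mu_0(dz).$$
Hence $h_f$ is locally Lipschitz on $(1,\infty)$, and
$$L_0V_f=-f\quad\text{on }(1,\infty).\tag{6}$$

Take $f_j(x)=(1-x/j)_+$ and put $J_j(x)=\int_x^\infty h_{f_j}$. This function is finite and vanishes on $[j,\infty)$. By (5), $J_j(1)\uparrow N$. Also $-J_j'\le(1+\bar\mu(0)J_j)/r(1)$. Gronwall's lemma then gives, for every $a\ge1$,
$$N=\infty\iff\lim_{j\to\infty}J_j(a)=\infty .\tag{7}$$

## 5. Proof of Theorem 1

### The case $\Sigma=\infty$

The time of the first jump of $K$ larger than $k$ tends to infinity with $k$. So we may assume that $\nu$ has bounded support.

Let $u=u_q$ with $q>0$. By concavity, $u(x+xv)\le(1+v)u(x)$ for $v>0$. Lemmas 6(i) and 9 therefore give
$$Lu\le Cu-qx(1-u),$$
with $C$ independent of $q$. Put
$$I_t=\int_0^tZ_s\,ds,\qquad M_t=1-e^{-qI_t}(1-u(Z_t)),\qquad T=T_0\wedge T_b^+ .$$
By Lemma 5 and integration by parts,
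$$M_{t\wedge T}-C\int_0^{t\wedge T}e^{-qI_s}u(Z_s)\,ds$$
is a supermartingale. Since $e^{-qI}u(Z)\le M$, Gronwall's lemma yields
$$E_x\big[1-e^{-qI_{t\wedge T}}\big]\le E_x[M_{t\wedge T}]\le e^{Ct}u_q(x).$$

Let $b\to\infty$ and then $q\downarrow0$. By Lemma 8, $u_0\equiv0$, so $I_{t\wedge\zeta}<\infty$ a.s. Only finitely many branching jumps of size at least $1$ then occur before $t\wedge\zeta$. On $[0,t\wedge\zeta)$, the process $Z$ therefore coincides with $Z^{(n)}$ for some random finite $n$. No $Z^{(n)}$ explodes, so $\zeta>t$ a.s.

### The case $\Sigma<\infty$

By Lemmas 8 and 9, $u=u_0$ is concave and positive on $(0,\infty)$, and $L_0u=u$. In particular, $u$ is not eventually constant. For $a\ge2$ put
$$F=\frac{u-u(a)}{u(\infty)-u(a)},\qquad\lambda=\frac{u(a)}{u(\infty)-u(a)} .$$
Then $L_0F\ge\lambda$ on $(a,\infty)$. Choose $a$ so large that $\lambda\ge C_0+1$, and let $G$ be given by Lemma 7.

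We have $G(\infty)=1$. Choose $a_*$ with $G(a_*)=1/4$. Then $LG\ge1$ on $(a_*,\infty)$. Lemma 5, with $t,b\to\infty$, gives
$$E_x[T_{a_*}\wedge\zeta]+\tfrac34P_x(T_{a_*}<\zeta)\le1-G(x),\qquad x>a_* .$$
The right side tends to $0$ as $x\to\infty$. Hence $P_x(\zeta\le t)\to1$ for every $t>0$.

Since no $Z^{(n)}$ explodes, $\mu$ has unbounded support. From any $x>0$, the process can therefore jump above any level. So $P_x(\zeta<\infty)>0$.

### The case $N<\infty$

Let $f(x)=\sum_k\min(x/b_k,1)$, where $b_k\ge2^k$ grows so fast that (5) is finite. Then $f$ is concave and Lipschitz, with $f(0)=0$ and $f(\infty)=\infty$.

Replace $V_f$ on $[0,2]$ by its tangent at $2$, and add a constant to make it non-negative. This gives a concave $V\in\mathcal D$. By (6) and Lemma 6(i), for all $n$,
$$L^{(n)}V\le LV\le C-f\quad\text{on }(0,\infty).$$
For finite $n$, Lemma 5 gives
$$E_x\big[T_a^{(n)}\big]\le\frac{\|V\|_\infty}{f(a)-C}\quad\text{if }f(a)>C,\qquad E_x\int_0^tf(Z^{(n)}_s)\,ds\le\|V\|_\infty+Ct .$$
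The first bound proves the first assertion. The second is uniform in $x$ and $n$, so it passes to $\bar Z$ by monotone convergence. Since $f(\infty)=\infty$, the process $\bar Z$ spends zero time at $\infty$.

### The case $N=\infty$

Given $a_1\ge2$, use (7) to choose $j=b_1>a_1$ with $J_j(a_1)\ge1$. By (6), the function $F=1-J_j/J_j(a_1)$ satisfies the hypotheses of Lemma 7 with $\lambda=-1$. We obtain $G_1$ with
$$G_1=0\text{ on }[0,a_1/2],\qquad G_1=1\text{ on }[b_1,\infty),\qquad LG_1\ge-2-C_0 .$$

Fix $a$ and start with $a_1\ge2(a\vee1)$. Repeat the construction to get $(a_i,b_i,G_i)$ for $i\ge2$. At each step choose $a_{i+1}>4b_i$ so large that
$$\nu\big(1+v<2b_i/a_{i+1}\big)\le2^{-i}.$$
Below $a_i/2$ we have $LG_i\ge0$. Above $a_{i+1}/2$, only downward jumps of the environment contribute, so $LG_i\ge-2^{-i}$. The intervals $(a_i/2,a_{i+1}/2)$ are disjoint. Hence the average $\bar G=k^{-1}\sum_{i\le k}G_i$ satisfies
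$$L\bar G\ge-(C_0+3)/k .$$

This function vanishes on $[0,a]$ and equals $1$ on $[b_k,\infty)$. For $n\ge b_k$ we have $L^{(n)}\bar G=L\bar G$. Lemma 5 gives
$$P_x\big(T_a^{(n)}\le t\big)\le(C_0+3)t/k,\qquad x\ge b_k,\quad b_k\le n\le\infty .$$
This proves the stated limit.

Finally, for $n>x$ the process $Z^{(n)}$ reaches $[n,\infty)$ at the time $T_n^+\le\zeta$. If $x=\infty$, it starts there. Since $\bar Z\ge Z^{(n)}$, the strong Markov property gives
$$P_x\big(\bar Z_s\le a\text{ for some }s\in[\zeta,t]\big)\le\sup_{y\ge n}P_y\big(T_a^{(n)}\le t\big).$$
The right side tends to $0$ as $n\to\infty$. As $a$ and $t$ are arbitrary, the proof is complete. ∎

## 6. Extinction

### Proof of Theorem 2

Write $L=L_{\rm br}+L_{\rm ext}$, where $L_{\rm br}$ is the generator of the pure branching process. For $e_\lambda(x)=e^{-\lambda x}$ we have $L_{\rm br}e_\lambda=x\psi(\lambda)e_\lambda$. Recall that $\psi(\lambda)/\lambda$ is non-decreasing.

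*Suppose Grey's condition fails.* Put $\Psi(\lambda)=\psi(\lambda)\vee\lambda$. Then $\ell_k:=\int_1^kd\lambda/\Psi(\lambda)\to\infty$. Let
$$w_k(x)=\frac1{\ell_k}\int_1^k\frac{1-e^{-\lambda x}}{\Psi(\lambda)}\,d\lambda .$$
Then $0\le w_k\le1$, $w_k(0)=0$, and $w_k(x)\to1$ for $x>0$.

Each of $-L_{\rm br}w_k$, $xw_k'$ and $x^2|w_k''|$ is at most $1/\ell_k$. The environmental jumps with $v<-1/2$ contribute at least
$$-\int_{v<-1/2}\min\big(1,|\log(1+v)|/\ell_k\big)\,\nu(dv),$$
which tends to $0$. So $Lw_k\ge-o(1)$ uniformly on each $(0,b)$. Lemma 5 gives $P_x(T_0\le t\wedge T_b^+)=0$ for all $t$ and $b$. Hence $T_0=\infty$ a.s.

*Suppose Grey's condition holds.* For $\lambda_0$ large, put
$$w(x)=\int_{\lambda_0}^\infty\frac{1-e^{-\lambda x}}{\psi(\lambda)}\,d\lambda .$$
This is a concave element of $\mathcal D$, with $w(0)=0$ and $L_{\rm br}w=-e^{-\lambda_0x}$. The argument of Lemma 6(i) gives $\limsup_{x\downarrow0}L_{\rm ext}w(x)\le0$. Thus $Lw\le-1/2$ on some interval $(0,b)$. By Lemma 5,
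$$\tfrac12E_x[T_0\wedge T_b^+]+w(b)P_x(T_b^+<T_0)\le w(x).$$
So there is $\delta>0$ such that $P_x(T_0\le1)\ge1/2$ for all $x\le\delta$.

Now fix $a>\delta$ and put $b=a+1$. Since $e_\lambda$ is convex and decreasing,
$$L_{\rm ext}e_\lambda\ge-C_b(\lambda x+1)e_\lambda\quad\text{on }(0,b).$$
Grey's condition forces $\psi(\lambda)/\lambda\to\infty$. For large $\lambda$ we therefore have $Le_\lambda\ge e^{-\lambda b}$ on $(\delta,b)$. For $\delta<x\le a$, Lemma 5 gives
$$E_x[T_\delta\wedge T_b^+]\le e^{\lambda b},\qquad P_x(T_\delta<T_b^+)\ge e^{-\lambda a}-e^{-\lambda b}.$$
Consequently, for every $a$ there is $t$ such that
$$\inf_{x\le a}P_x(T_0\le t)>0.\tag{8}$$
This completes (a).

Suppose in addition that $\Sigma=\infty$ and $N<\infty$. On any bounded time interval, $Z^{(n)}=Z$ for large $n$. Theorem 1(b) and Fatou's lemma give $\sup_xE_x[T_a]\le1$ for large $a$. Combined with (8), this gives $\inf_xP_x(T_0\le t+2)>0$. Hence $T_0$ has exponential tails, uniformly in $x$.

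Conversely, suppose $\sup_xE_x[T_0]<\infty$. Then Grey's condition holds by (a). Theorem 1 excludes both $\Sigma<\infty$ and $N=\infty$. This proves (b). Part (c) follows from (a), (b) and Theorem 1(a).

For (d), note that $x\mapsto Z_t^x$ is non-decreasing. It is also continuous in probability. Indeed, non-explosion lets us localise to bounded jumps and Lipschitz $g$, where Gronwall's lemma gives $E|Z_t^x-Z_t^{x'}|\le e^{Ct}|x-x'|$.

For $f\in C[0,\infty]$, the function $\mathsf P_tf(x)=E_xf(Z_t)$ therefore extends continuously to $x=\infty$. The semigroup property passes to this limit. As $t\downarrow0$ we have $\mathsf P_tf(x)\to f(x)$ for finite $x$, and also for $x=\infty$ by monotonicity. This is the Feller property. ∎

### Proof of Corollary 3

(i) Take $g_0=cx^2$ and $h=2/g_0$. Since $\bar\mu(\infty)=0$, we have $\mathcal Kh=o(h)$. So $1/g_0+\mathcal Kh\le h$ on some $[a,\infty)$. Iterating gives $h_{f_j}\le h$ there, and (7) gives $N<\infty$.

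By Theorem 1, explosion does not depend on $K$. Foucart's theorem for $K=0$, stated in Section 1.2, then shows that $\Sigma=\infty$ if and only if $\mathcal E=\infty$. Now apply Theorem 2(c).

(ii) The process $Y$ is dominated by a branching process with finite mean, so $\Sigma=\infty$ by Lemma 8. Add $2x\int_0^\infty\bar\mu(z)\,dz$ to $g_0$. This preserves (H) and does not affect the convergence of $\int^\infty dx/g_0$.

Now $\mathcal Kh\le h/2$ for every non-negative non-increasing $h$. By (5) with $f\equiv1$, $N$ lies between $\int_1^\infty dx/g_0$ and twice this integral. ∎

## 7. Proof of Theorem 4

Write $\Pi(x)=\Pi([1,x])$. Fix $\alpha'\in(\alpha^*,2)$, with $\alpha'<1$ if $\alpha^*<1$. By (R1),
$$\bar\mu(z)\le C(x/z)^{\alpha'}\bar\mu(x)\qquad(0<z\le x,\ x\ge1).\tag{9}$$
In particular, $\int_0^xz\bar\mu(z)\,dz\le Cx^2\bar\mu(x)$.

### Step 1: $\Pi\asymp Q$

We freeze the coefficients, in the spirit of Levinson's asymptotic theorem for differential equations, and construct a subsolution and a supersolution.

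Extend $\theta$ by $\theta(1)$ on $(0,1)$, and put $\Theta=\sup\theta$. Let $\eta\in(0,1/2)$, to be chosen below. Define $\delta=0$ on $(0,1]$ and, for $x>1$,
$$\delta(x)=\int_1^x(y/x)^\eta\Big(|d\theta|(y)+8\Theta\,\varepsilon(y)\frac{dy}y\Big).$$
Then $\delta(x)\to0$ and $\int_1^\infty\delta(x)\,dx/x<\infty$. Also $\delta(x)\ge4\Theta\varepsilon(x)$ for $x\ge2$. Splitting the integral at $y$ gives
$$\delta(y)+|\theta(y)-\theta(x)|\le(x/y)^\eta\delta(x),\qquad0<y\le x.\tag{10}$$

Put $\theta_+=\theta+\delta$ and $\theta_-=\max(\theta-\delta,0)$. Let $Q_\pm(x)=\exp\int_1^x\theta_\pm(y)\,dy/y$ for $x>0$, and let $Q_\pm=0$ on $(-\infty,0]$. Then $Q_\pm\asymp Q$ on $[1,\infty)$. We claim that for all $x$ beyond some $x_0$,
$$\pm\Big(r(x)Q_\pm'(x)-\int_0^x\bar\mu(x-y)Q_\pm'(y)\,dy\Big)\ge0.\tag{11}$$
The integral in (11) equals $\int(Q_\pm(x)-Q_\pm(x-z))\,\mu_0(dz)$. For the lower sign we may assume $\theta_-(x)>0$, since otherwise (11) is trivial.

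For large $x$, consider
$$\phi_x(s)=\frac1{\bar\mu(x)}\Big(\frac{r(x)}xs-\int\big(1-(1-z/x)_+^s\big)\mu_0(dz)\Big),\qquad s>0 .$$
This function is convex, and $\phi_x(0+)=-1$. Its integral term is $s$ times the left side of (2), evaluated at $s$. So (R2) says that $|\phi_x(\theta(x))|\le\varepsilon(x)$.

Once $\varepsilon(x)\le1/2$, the chord of $\phi_x$ from $0$ to $\theta(x)$ has slope at least $1/(2\Theta)$. Convexity then gives
$$\pm\phi_x(\theta_\pm(x))\ge\frac{\delta(x)}{2\Theta}-\varepsilon(x)\ge\frac{\delta(x)}{4\Theta}.\tag{12}$$

For $0<z<x$, put $\ell=-\log(1-z/x)$. By (10),
$$\pm\big(\theta_\pm(y)-\theta_\pm(x)\big)\le\delta(x)\big((x/y)^\eta-1\big),\qquad 0<y\le x.$$
Integrate this against $dy/y$ over $[x-z,x]$, and use that $t\mapsto e^{-t}$ is decreasing and $1$-Lipschitz on $[0,\infty)$. We get
$$\pm\Big(\frac{Q_\pm(x-z)}{Q_\pm(x)}-(1-z/x)^{\theta_\pm(x)}\Big)\ge-\eta\,\delta(x)\,\ell^2e^{\ell/2}.\tag{13}$$

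Next, there is a constant $C_1$, independent of $\eta$, such that
$$\int_{(0,x)}\ell^2e^{\ell/2}\,\mu_0(dz)\le C_1\bar\mu(x).$$
For $z\le x/2$ this follows from (9). For $z>x/2$, the density of $\mu_0$ is at most $C\bar\mu(x)/x$, and $v^{-1/2}\log^2v$ is integrable at $0$.

By (12) and (13), the left side of (11) is at least
$$\bar\mu(x)Q_\pm(x)\,\delta(x)\Big(\frac1{4\Theta}-C_1\eta\Big).$$
Choosing $\eta$ small proves (11).

On $[x_0,\infty)$, the functions $p$, $Q_+'$ and $Q_-'$ are thus a solution, a supersolution and a subsolution of Volterra equations with the same non-negative kernel. The three forcing terms come from $y\le x_0$, and each is $\asymp\bar\mu(x)$ by (9). Iterating gives
$$cQ_-'\le p\le CQ_+'\quad\text{on }[x_0,\infty).$$
Consequently, for large $x$,
$$\Pi(x)\asymp Q(x),\qquad p(x)\le C\,\Pi(x)/x,\qquad\text{and}\quad p(x)\asymp Q'(x)\ \text{ if }\theta(\infty)>0.\tag{14}$$

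### Step 2: the scale measure

The function $S$ is right-continuous on $(1,\infty)$. Let $dS$ be the measure on $[1,\infty)$ with $dS([1,x])=S(x)$ for $x>1$. Then $S(y)=dS([1,y))$ for $\Pi$-almost every $y$. We claim that
$$\Lambda(x):=\int_{[1,x]}\Pi(u)\,dS(u)\asymp\frac1{\bar\mu(x)}.\tag{15}$$

Put $k_u(x)=\int_{[1,u]}\bar\mu(x-y)\,\Pi(dy)$. By (1) and Fubini's theorem,
$$1=\int_{[1,x]}\bar\mu(x-y)\big(S(x)-S(y)\big)\Pi(dy)=\int_{[1,x]}k_u(x)\,dS(u).\tag{16}$$
Since $k_u(x)\ge\bar\mu(x)\Pi(u)$, we get $\Lambda\le1/\bar\mu$.

For the lower bound, take $X$ large and $u\le2X$. Split the integral defining $k_u$ at $y=X/2$. By (14) and (9),
$$\frac1X\int_{X\vee u}^{2X}k_u(x)\,dx\le\bar\mu(X/2)\Pi(u)+\frac{C\,\Pi(u)}{X^2}\int_0^{2X}z\bar\mu(z)\,dz\le C\bar\mu(2X)\Pi(u).$$
Averaging (16) over $x\in[X,2X]$ gives $1\le C\bar\mu(2X)\Lambda(2X)$. This proves (15).

### Step 3: conclusion

By Fubini's theorem,
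$$\Sigma=\int\frac{m([1,u])}{\Pi(u)}\,d\Lambda(u),\qquad N=\int\frac{m((u,\infty))}{\Pi(u)}\,d\Lambda(u).$$
Both integrands are non-increasing; the first is the $\Pi$-average of $1/y$ over $[1,u]$. By (15) and the layer-cake formula, convergence is unchanged if we replace $d\Lambda$ near infinity by $d(1/\bar\mu)=\mu(du)/\bar\mu(u)^2$.

By (14),
$$m([1,u])=\frac{\Pi(u)}u+\int_1^u\frac{\Pi(y)}{y^2}\,dy\asymp1+\int_1^u\frac{dQ(y)}y .$$
This gives the test for $\Sigma$.

If $\theta(\infty)>0$, then (14) also gives $m((u,\infty))\asymp\int_u^\infty dQ(y)/y$, and the test for $N$ follows. If $\theta(\infty)=0$, both of these tails are at most $u^{-1+o(1)}$. In that case (R3) gives $d(1/\bar\mu)\le Cu^{\alpha'-1}du$ with $\alpha'<1$. So $N$ and its test integral are both finite. ∎
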